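# Points with exactly k codings: complete overlaps in every dimension, and the prime factors of k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_k$ be the set of points of a self-similar set that have exactly $k$ codings. Dajani, Jiang, Kong, Li and Xi described these sets for a class of systems on the line with one special kind of overlap. We determine $\dim_H U_k$ for every system in $\mathbb R^d$ whose first-level pieces meet in finite unions of common cylinders, with no separation hypothesis. Under weak separation and a transitivity condition, we decide when $U_k$ has infinite Hausdorff measure and find the exact order of its covering numbers. We extend the classification of Dajani et al. to all dimensions. For their own class we prove an asymptotic formula for the covering numbers of $U_k$, governed by the prime factorisation of $k$.

## 1. Introduction

Let $\Phi=(f_i)_{i\in A}$ be a finite family of contracting similitudes of $\mathbb R^d$, with ratios $r_i$, attractor $E$ and coding map $\pi:A^{\mathbb N}\to E$. Put
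$$n(x)=\#\pi^{-1}(x),\qquad U_k=\{x:n(x)=k\},\qquad \Sigma=\{k\in\mathbb N:U_k\ne\emptyset\}.$$
Let $N_\delta(Y)$ be the least number of sets of diameter at most $\delta$ that cover $Y$. Let $\Omega(k)$ be the number of prime factors of $k$, counted with multiplicity.

### Previous results

Dajani, Jiang, Kong, Li and Xi [1] study a class $\mathcal E$ of increasing similitudes $f_1,\dots,f_m$ of $\mathbb R$. With $I$ the convex hull of $E$, the intervals $f_i(I)$ are ordered from left to right and only consecutive ones meet. Some consecutive pair meets, some consecutive pair does not, and each nonempty intersection has the form $f_{im^\alpha}(I)=f_{(i+1)1^\beta}(I)$. They prove:

- If $f_1(I)$ or $f_m(I)$ meets its neighbour, then $\Sigma=\mathbb N$, $U_{\aleph_0}$ is countably infinite, and $U_1$ is not closed.
- Otherwise $\Sigma=\{1,2,4,8,\dots\}$, $U_{\aleph_0}=\emptyset$, and $U_1$ is closed.
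- For $k\in\Sigma$, $\dim_HU_k=\dim_HU_1=s$. Moreover $0<\mathcal H^s(U_1)<\infty$, and $\mathcal H^s(U_k)=\infty$ if $k\ge2$.

They ask for a higher-dimensional analogue and suggest relaxing the overlap condition.

Results of this kind are also known for the particular families on the line in [2, 3]. Equality of the dimensions holds for expansions in the tribonacci base [4] and in infinitely many other bases (see [5, §1]). Baker and Zou [5] showed that it fails for almost every base above the Komornik–Loreti constant, so some hypothesis on the overlaps is needed. The set $U_1$ is studied for golden gaskets in [6] and through subshifts of finite type in [7]. Bandt [8] describes multiple addresses by automata. Simon and Xiao [9] study coding multiplicity for finite overlap sets and for transversal families.

### Setting

For a word $u$, let $f_u$ be the corresponding composition and $r_u$ its ratio. Let $S$ be the set of all maps $f_u$, including the identity, and let $r_g$ be the ratio of $g\in S$. With $\sigma$ the shift, a sequence $a$ *ends in* a set $Y$ if $\sigma^na\in Y$ for some $n$.

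**Definition.** $\Phi$ has *complete overlaps* if there is a finite, nonempty, symmetric set $\mathcal R$ of pairs $(p,q)$ of words, with $p_1\ne q_1$ and $f_p=f_q$, such that
$$f_i(E)\cap f_j(E)=\bigcup\{f_p(E):(p,q)\in\mathcal R,\ p_1=i,\ q_1=j\}\qquad(i\ne j).\tag{1}$$

This allows rotations, reflections, nested pieces, multiple intersections and connected attractors.

Call the words occurring in $\mathcal R$ *relation words*, and let $L\ge2$ bound their lengths. A word or sequence is *reduced* if it contains no relation word. The reduced sequences form a subshift of finite type $X$, which contains $\mathbf U=\pi^{-1}(U_1)$.

Present $X$ by the graph whose vertices and edges are the reduced words of lengths $L$ and $L+1$. A *component* $C\subset X$ is the nonempty set of infinite paths in one strongly connected component. Let $s(C)\ge0$ be the exponent $s$ at which its matrix, with weight $r_{u_1}^s$ on the edge $u$, has spectral radius $1$.

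We use the *weak separation condition* (WSC, cf. [10]) in this form: each set of diameter at most $\delta$ meets $g(E)$ for a uniformly bounded number of maps $g\in S$ with $\delta/2<r_g\le\delta$. The same then holds for any fixed range $r_g\asymp\delta$.

### New results

**Theorem A.** *Let $\Phi$ have complete overlaps, and let $k\in\Sigma$.*

1. *Each $x\in U_k$ can be written $x=g(y)$, with $g\in S$ and $y\in U_1$, so that $n(g(z))=k\,n(z)$ for all $z$ near $y$. Thus $U_k$ is locally similar to $U_1$.*
2. *$\dim_HU_k=s_k$, the largest $s(C)$ among components in which some coding of a point of $U_k$ ends. In particular, $\dim_H U_k$ takes only finitely many values.*
3. *Under WSC, $\mathcal H^{s_k}$ is positive and $\sigma$-finite on $U_k$, and $\dim_H(E\setminus U_{2^{\aleph_0}})=s_1<\dim_HE$.*

The numbers $s_k$ need not be equal (§7). They are equal under the following condition.

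**(Dom)** Some component $C$ meets $\mathbf U$, the sequences ending in $C$ are dense in $X$, and $s=s(C)$ is positive and exceeds $s(C')$ for every other component $C'$.

If $X$ is irreducible and infinite, (Dom) says only that $U_1\neq\emptyset$. Put $M=\{k\in\mathbb N:U_1\subset\overline{U_k}\}$, and for $k\in\Sigma$ put
$$\ell(k)=\max\{\ell\ge 0:\ k=k_0k_1\cdots k_\ell,\ \ k_0\in\Sigma,\ \ k_1,\dots,k_\ell\in M\setminus\{1\}\}.$$

**Theorem B.** *Let $\Phi$ have complete overlaps and satisfy (Dom).*

1. *$M$ is a multiplicative monoid, and $M\Sigma\subset\Sigma$.*
2. *$\dim_HU_k=\dim_BU_k=s$ for all $k\in\Sigma$, and $\dim_HU_{\aleph_0}<s$.*
3. *$U_1$ is closed if and only if $\mathbf U=X$. In that case every $U_1\cup\dots\cup U_k$ is closed, and $U_{\aleph_0}=\emptyset$.*
4. *Under WSC, for each $k\in\Sigma$,*
$$N_\delta(U_k)\asymp\delta^{-s}\big(\log\tfrac1\delta\big)^{\ell(k)}\qquad(\delta\to0).$$
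*Moreover $\mathcal H^s(U_k)>0$, and $\mathcal H^s(U_k)=\infty$ if and only if $\ell(k)\ge1$.*

Call $\Phi$ a *corner system* if there are a compact set $K$ containing all the *pieces* $f_i(K)$, and a set $T\subset A$ with a fixed-point-free involution $c\mapsto\bar c$, such that:

- **(C1)** The pieces $f_c(K)$, $c\in T$, are pairwise disjoint. Some two pieces of $\Phi$ meet, and no three have a common point.
- **(C2)** Each nonempty $f_i(K)\cap f_j(K)$, $i\neq j$, equals $f_{ic^\alpha}(K)$, where $f_{ic^\alpha}=f_{j\bar c^\beta}$, $c\in T$ and $\alpha,\beta\ge1$. Here $i=\bar c$ if $i\in T$, and $j=c$ if $j\in T$. We take one such relation for each intersecting pair.
- **(C3)** The pieces do not cover the interior of $K$. For some $o\notin T$ and $c_0\in T$, no $oc_0^\alpha$ is a relation word.

Every member of $\mathcal E$ is a corner system with $K=I$ and $T=\{1,m\}$. For (C3), if the gap follows $f_j(I)$, take $(o,c_0)=(j,m)$ when $j\ge2$, and $(2,1)$ when $j=1$. An example in $\mathbb R^d$ is given by the homotheties of $[0,1]^d$ onto its $2^d$ corner cubes of side $1/4$ and onto $[3/16,7/16]^d$.

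**Theorem C.** *A corner system in $\mathbb R^d$ has complete overlaps and satisfies WSC and (Dom).*

- *If $f_c(K)$ meets another piece for some $c\in T$, then $\Sigma=\mathbb N$, $\pi(c\bar c^\infty)\in U_{\aleph_0}$, $U_{\aleph_0}$ is countably infinite, and $U_1$ is not closed.*
- *Otherwise $\Sigma=\{1,2,4,8,\dots\}$, $U_{\aleph_0}=\emptyset$, and $U_1$ is closed.*

*In both cases $\ell(k)=\Omega(k)$ for $k\in\Sigma$. So $N_\delta(U_k)\asymp\delta^{-s}(\log\frac1\delta)^{\Omega(k)}$, and $\mathcal H^s(U_k)=\infty$ if $k\ge2$.*

**Theorem D.** *For $\Phi\in\mathcal E$ there are constants $\lambda_p>0$, indexed by the primes $p\in\Sigma$, such that for every $k=\prod p^{\alpha_p}\in\Sigma$,*
$$\frac{N_\delta(U_k)}{N_\delta(U_1)}\sim\prod_p\frac{\big(\lambda_p\log\frac1\delta\big)^{\alpha_p}}{\alpha_p!}\qquad(\delta\to0).$$

Theorem B also covers classical connected examples.

**Corollary E.** *Let $m\ge2$, $(d,m)\ne(1,2)$, and let $\omega>0$ satisfy $\omega+\dots+\omega^m=1$. Let $\Phi$ consist of the homotheties of ratio $\omega$ about the vertices of a $d$-simplex. Define $s$ by $d(\omega^s+\dots+\omega^{(m-1)s})=1$. Then, for every $k\in\mathbb N$,*
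$$\dim_HU_k=s,\qquad N_\delta(U_k)\asymp\delta^{-s}\big(\log\tfrac1\delta\big)^{\Omega(k)},$$
*and $\mathcal H^s(U_k)=\infty$ for $k\ge2$.*

For $d=1$ these are expansions in multinacci bases. For $d=2$ they are the golden gaskets of [6].

Theorems B and C contain the results of [1] quoted above. The logarithmic exponent and Theorem D are new even for $\mathcal E$. Section 7 shows that both the dichotomy and the infinite-measure statement fail for general complete overlaps. We do not treat the local dimensions studied in [1].

The inductions in Lemmas 2 and 7 are modelled on Newman's lemma [11]. The use of renewal theory for covering numbers follows Lalley [12]. The explicit sequences in §5 adapt those of [1].

## 2. The fibres of the coding map

In §§2–4 we assume (1). Implied constants may depend on $\Phi$ and $k$. We often use that two prefixes of one sequence are equal if they have the same ratio.

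Let $O=\bigcup_{i\ne j}f_i(E)\cap f_j(E)$. A sequence $a$ is in $\mathbf U$ exactly when $\pi(\sigma^na)\notin O$ for all $n\ge0$. It ends in $\mathbf U$ exactly when it is isolated in its fibre. Put
$$Z=\{a\in X:\pi(\sigma^na)\in O\text{ for some }0\le n<L\}.$$

**Lemma 1.** *$Z$ is closed and $\sigma Z\subset Z$. A sequence of $X$ lies in $\mathbf U$ if and only if it does not end in $Z$. Every point of $U_{\aleph_0}$ has a coding ending in $Z$.*

*Proof.* Closedness is clear. Let $a\in X$ with $\pi(a)\in O$. By (1), $\pi(a)$ has a coding $p\xi$, where $p$ is a relation word and $p_1=a_1$. Since $a$ is reduced, $a$ and $p\xi$ first differ at a position $n+1$ with $1\le n<L$. Then $\pi(\sigma^na)\in O$, so $\sigma a\in Z$. This gives $\sigma Z\subset Z$. The second assertion follows from the definitions.

A sequence containing infinitely many relation words gives continuum many codings, by independent replacements. So all codings of $x\in U_{\aleph_0}$ end in $X$. By compactness one of them is not isolated in the fibre, and that one ends in $Z$. ∎

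A *substitution* replaces one occurrence of $p$ by $q$, where $(p,q)\in\mathcal R$. Let $[a]$ be the set of sequences obtained from $a$ by finitely many substitutions. They all code $\pi(a)$.

**Lemma 2.** *$n(\pi a)<\infty$ if and only if $[a]$ is finite and $a$ ends in $\mathbf U$. In that case $\pi^{-1}(\pi a)=[a]$.*

*Proof.* Necessity is clear. Suppose $[a]$ is finite and $a$ ends in $\mathbf U$. Every member of $[a]$ shares a tail with $a$, so there is a least $h=h(a)$ with $\sigma^h[a]\subset\mathbf U$. We show by induction on $h$ that $[a]$ contains every coding of $x=\pi(a)$. The case $h=0$ is trivial.

Let $h\ge1$ and $b\in[a]$. Since $b_1[\sigma b]\subset[a]$, the class $[\sigma b]$ is finite and $h(\sigma b)<h$. By induction, $[a]$ contains every coding of $x$ that begins with $b_1$.

Suppose some coding of $x$ begins with $j\ne a_1$. By (1), $x$ has codings $p\xi$ and $q\xi$ with $(p,q)\in\mathcal R$, $p_1=a_1$ and $q_1=j$. Taking $b=a$ gives $p\xi\in[a]$, hence $q\xi\in[a]$. Taking $b=q\xi$ shows that every coding of $x$ beginning with $j$ is in $[a]$. ∎

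**Lemma 3.** *Let $\pi(a)\in U_k$, $k\in\mathbb N$. There is a set $D$ of at most $(k-1)L$ positions with the following property. If $a=uv\xi$, where $v$ is nonempty and occupies no position of $D$, then every coding of $\pi(a)$ has the form $u'v\xi'$ with $f_{u'}=f_u$. In particular, $v$ is reduced.*

*Proof.* By Lemma 2 the codings are joined by a tree of $k-1$ substitutions, rooted at $a$. Follow the letters of $a$ along the tree, and let $D$ consist of the positions of $a$ whose letter is erased along some edge. Each edge contributes at most $L$ positions.

If $v$ avoids $D$, every substitution in the tree takes place entirely to the left or entirely to the right of $v$. This gives the stated form. A substitution inside $v$ would give a coding that begins with $u$ but not with $uv$, which is impossible. ∎

## 3. Proof of Theorem A

For $g\in S$ let $W(g)=\{u:f_u=g\}$, a finite set, and let $\kappa(g)=\#W(g)$. For $\delta<1$ let $\Lambda_\delta$ be the set of words of ratio at most $\delta$ whose proper prefixes have ratio greater than $\delta$.

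**Part 1.** Let $a$ code $x\in U_k$. Write $a=u\xi$, where $u$ covers $D$ and $\xi\in\mathbf U$. Put $g=f_u$ and $y=\pi(\xi)$. By Lemma 3, all codings of $x$ begin with a word of $W(g)$.

The sequences that do not begin with such a word form a compact set. So all codings of points near $x$ also begin with a word of $W(g)$. Hence $n(g(z))=\kappa(g)n(z)$ for $z$ near $y$. Taking $z=y$ gives $\kappa(g)=k$. ∎

We use three standard consequences of Perron–Frobenius theory [13, 14]. A *word of $C$* is a prefix of a member of $C$.

- **(P1)** If $\tau>s(C)$ for every component, then $\sum r_u^\tau<\infty$, summed over reduced words.
- **(P2)** Each component $C$ carries an ergodic Markov measure $\nu$ with $\nu(uA^{\mathbb N})\asymp r_u^{s(C)}$ for words $u$ of $C$. Consequently $\mathcal H^{s(C)}(\pi C)<\infty$.
- **(P3)** Forbidding a word of $C$ replaces $C$ by components with strictly smaller exponents.

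Call a word $w$ of $C$ *blocking* if $|w|\ge L$ and $w$ occurs in no sequence of $Z$. By Lemma 1, all sufficiently long prefixes of a member of $C\cap\mathbf U$ are blocking, and
$$\text{a sequence of $X$ containing a given blocking word infinitely often lies in }\mathbf U.\tag{2}$$
Let $C_w$ be the set of sequences of $C$ that begin with $w$ and contain $w$ infinitely often.

**Lemma 4.** *If $w$ is a blocking word of $C$, then $\dim_H\pi(C_w)=s(C)$. Under WSC, $\mathcal H^{s(C)}(\pi C_w)>0$.*

*Proof.* We may assume $s(C)>0$. Let $Q_n$ be the set of words $u$ of length $n$ that begin with $w$ and for which $uw$ is a word of $C$. By (P2) and ergodicity, $\sum_{u\in Q_n}r_u^{s(C)}$ does not tend to $0$. So for each $0<\tau<s(C)$ there is $n$ with $\sum_{u\in Q_n}r_u^\tau>1$.

By (2), $Q_n^{\mathbb N}\subset C_w\subset\mathbf U$. Thus $(f_u)_{u\in Q_n}$ is strongly separated, and its attractor has dimension greater than $\tau$. The upper bound is in (P2).

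Every word of $C$ is a prefix of a unique coding, by (2). Hence distinct words of $C$ give distinct maps. Under WSC, a set $Y$ of diameter $\delta$ therefore meets $f_u(E)$ for only $O(1)$ words $u\in\Lambda_\delta$ of $C$. So $\nu(\pi^{-1}Y)=O(\delta^{s(C)})$. Since $\nu(C_w)>0$, the mass distribution principle applies. ∎

**Parts 2 and 3.** The set $U_k$ is covered by countably many sets $g(\pi C)$ with $s(C)\le s_k$. This gives the upper bound and $\sigma$-finiteness.

Suppose a coding of $x\in U_k$ ends in $C$, and write $x=g(y)$ as in part 1. The coding of $y$ is $u\xi$ with $\xi\in C\cap\mathbf U$. For a long prefix $w$ of $\xi$, (2) gives $uC_w\subset\mathbf U$, and part 1 gives $gf_u(\pi C_w)\subset U_k$. Lemma 4 gives the lower bounds.

A fibre with fewer than $2^{\aleph_0}$ elements is countable and has an isolated point. So $E\setminus U_{2^{\aleph_0}}\subset\bigcup_g g(U_1)$, and this set has dimension $s_1$.

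Assume WSC, and suppose $\dim_HE=s_1$. Then $\mathcal H^{s_1}(E)<\infty$, as holds for every self-similar set at its dimension [15, Cor. 3.3]. Also $\mathcal H^{s_1}(E)\ge\mathcal H^{s_1}(U_1)>0$. Every small ball $B(x,\delta)$ with $x\in E$ contains a set $f_{up}(E)$, where $p$ is a relation word and $r_{up}\asymp\delta$. That set misses $U_1$.

So the Borel set $E\setminus U_1=\bigcup_gg(O)$ has positive lower $s_1$-density at every point of $U_1$. But a Borel set of finite Hausdorff measure has density zero at almost every point outside it [16, Thm 6.2]. This is a contradiction. ∎

## 4. Proof of Theorem B

### 4.1 Cuts

Let $C$ be as in (Dom). Fix a blocking word $w$ of $C$, a word $w^+$ of $C$ that extends $w$ by one letter, and a set $B\subset A$ containing that letter. Outside §6 we take $B=A$. By (Dom), the sequences containing $w^+$ infinitely often are dense in $X$. By (2), they lie in $\mathbf U$.

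Let $U_{\rm fin}=\bigcup_{k\in\mathbb N}U_k$. Let $F$ be the set of $x\in U_{\rm fin}$ all of whose codings begin with $w$ followed by a letter of $B$. It is relatively open in $U_{\rm fin}$. Put $F_k=F\cap U_k$, with $F_k=\emptyset$ for non-integer $k$.

By (Dom), no infinite path leaves the component $C$. Hence
$$\pi(C_{w^+})\subset F_1\subset\pi(C).\tag{3}$$

Call $g\in S$ a *cut* of $x\in U_{\rm fin}$ if $x\in g(F)$ and every coding of $x$ begins with a word of $W(g)$. Then $n(x)=\kappa(g)\,n(g^{-1}x)$. The cuts of $x$ are ordered as prefixes of any one coding. If $g$ is a cut of $x$, the later cuts are exactly the maps $gh$ with $h$ a non-identity cut of $g^{-1}x$.

**Lemma 5.** *Let $g$ be a cut of $x$. For every $y\in F$, the point $g(y)$ lies in $U_{\rm fin}$ and has $g$ as a cut. If $x\in F$, then $g(F)\subset F$.*

*Proof.* The set $Q=\{ub:u\in W(g),\ b\in\pi^{-1}y\}$ is finite, and its members end in $\mathbf U$. We show that it is closed under substitution. By Lemma 2 it is then the fibre of $g(y)$.

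Since $|w|\ge L$, a relation word in $uw\xi\in Q$ lies in $w\xi$ or in $uw$. In the first case the result is clearly in $Q$. In the second, $uw$ becomes a word $z$ with $f_z=gf_w$. Let $w\xi_0$ code $g^{-1}x$. Then $z\xi_0$ codes $x$, so it begins with $u'w$ for some $u'\in W(g)$. Comparing ratios gives $z=u'w$, so $z\xi\in Q$.

If $g\ne\mathrm{id}$, the first $|w|+1$ letters of the codings of $g(y)$ are those of the words $uw$, $u\in W(g)$. They do not depend on $y$, which proves the last assertion. ∎

Let $\mathcal I$ be the set of first cuts of points of $U_{\rm fin}$, the identity being allowed. Let $\mathcal P$ be the set of first non-identity cuts of points of $F$, and put $\mathcal P_1=\{g\in\mathcal P:\kappa(g)=1\}$.

If $g\in\mathcal I$, then $g$ is the first cut of *every* $g(y)$, $y\in F$. Indeed, suppose $g=g'h$, where $g'$ is an earlier cut of $g(y)$. Then $h$ is a cut of $h(y)\in F$, so $h(F)\subset F$. By Lemma 5, $g'$ is then a cut of every point of $g(F)$, contradicting $g\in\mathcal I$.

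In the same way, $g\in\mathcal P$ is the first non-identity cut of every point of $g(F)$. So a product of elements of $\mathcal P$ determines its factors, which can be read from the successive cuts.

For $0<\delta<1$, let $R_k(\delta)$ be the set of points of $U_k$ with no non-identity cut of ratio greater than $\delta$. We obtain disjoint decompositions
$$F_k=R\sqcup\bigsqcup_{g\in\mathcal P,\ r_g>\delta}g(F_{k/\kappa(g)}),\qquad U_k=R'\sqcup\bigsqcup_{g\in\mathcal I,\ r_g>\delta}g(F_{k/\kappa(g)}),\tag{4}$$
with $R,R'\subset R_k(\delta)$.

By (Dom), (P1) and (P3), we can fix $\tau\in(0,s)$ such that $\sum r_u^\tau<\infty$, summed over the reduced words that avoid $w^+$.

**Lemma 6.** *For every $k$,*
$$\sum_{g\in\mathcal I\cup\mathcal P,\ \kappa(g)=k}r_g^\tau<\infty\qquad\text{and}\qquad N_\delta(R_k(\delta))=O(\delta^{-\tau}).$$

*Proof.* Let $\mathcal L_k$ be the set of concatenations of at most $2kL+1$ words, each a single letter or a reduced word avoiding $w^+$. Then $\sum_{u\in\mathcal L_k}r_u^\tau<\infty$.

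Let $u$ be a prefix of a coding of $x\in U_k$, and suppose no nonempty proper prefix of $u$ represents a cut of $x$. Delete from $u$ its first letter and the positions in $D$. By Lemma 3 the remaining factors are reduced. They avoid $w^+$, since by the same lemma the prefix preceding such an occurrence would represent a cut. Hence $u\in\mathcal L_k$.

This applies to a word representing $g\in\mathcal I\cup\mathcal P$ with $\kappa(g)=k$, on taking $x\in g(F_1)$. It also applies to the prefix in $\Lambda_\delta$ of any coding of a point of $R_k(\delta)$. Since $\#(\mathcal L_k\cap\Lambda_\delta)=O(\delta^{-\tau})$, both claims follow. ∎

### 4.2 Parts 1–3

Let $x=g(y)\in U_k$ as in Theorem A(1). Choose $z=\pi(uw^+\xi)\in U_1$ close to $y$. Then $g(z)\in U_k$ has the cut $gf_u$, and $\kappa(gf_u)=k$. If $x\in F$, we can also ensure $g(z)\in F$. Thus:

$(\ast)$ *Every $k\in\Sigma$ equals $\kappa(g)$ for some cut $g$. If $F_k\ne\emptyset$, then $g$ can be taken to be a product of elements of $\mathcal P$.*

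Next we show that
$$M=\{k:F_k\ne\emptyset\}.\tag{5}$$
If $k\in M$, then $F_k\neq\emptyset$, because $F$ is relatively open and meets $U_1$. Conversely, whenever $uw^+\xi\in\mathbf U$, the map $f_u$ is a cut with $\kappa(f_u)=1$, so $f_u(F_k)\subset U_k$. Such a $u$ can extend any prefix of any unique coding. This proves (5).

Part 1 now follows from $(\ast)$, (5) and Lemma 5.

For part 2, $(\ast)$ shows that $U_k$ contains a similar copy of $F_1$. So $\dim_HU_k\ge s$, by (3) and Lemma 4. By Lemma 3, each prefix of a coding of a point of $U_k$ is a concatenation of at most $2kL+1$ letters and reduced words. So (P1) gives $N_\delta(U_k)=O(\delta^{-s'})$ for every $s'>s$. The sequences of $Z$ avoid $w^+$, so Lemma 1 gives $\dim_HU_{\aleph_0}\le\tau$.

For part 3, if $U_1$ is closed, then $\mathbf U$ is closed and dense in $X$, so $\mathbf U=X$. Conversely, suppose $\mathbf U=X$. Then $Z=\emptyset$, so $U_{\aleph_0}=\emptyset$. A sequence with finite class ends in $X$, so Lemma 2 gives
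$$\pi^{-1}(U_1\cup\dots\cup U_k)=\{a:\#[a]\le k\}.$$
This set is compact, since $\#[a]>k$ is witnessed by substitutions in a finite prefix. ∎

### 4.3 Part 4

Assume WSC. By (3), (P2) and Lemma 4, $0<\mathcal H^s(F_1)<\infty$. By (4) and Lemma 6, the disjoint Borel sets $g(F_1)$, $g\in\mathcal P_1$, fill $F_1$ up to an $\mathcal H^s$-null set. Therefore
$$\sum_{g\in\mathcal P_1}r_g^s=1.\tag{6}$$

Let $\mu_j$ be the measure with mass $r_g^s$ at $\log(1/r_g)$ for each $g\in\mathcal P$ with $\kappa(g)=j$. Define $\iota_j$ in the same way from $\mathcal I$. By Lemma 6 and (6), these measures are finite, and $\mu_1$ is a probability measure with finite mean $\eta>0$.

Put $H=\sum_{n\ge0}\mu_1^{*n}$. Renewal theory [17, Ch. XI] gives, for some $t_0$,
$$H[0,t]\sim t/\eta,\qquad H[t,t+t_0]\asymp1\quad(t\ge0).\tag{7}$$

**Upper bound.** Fix $\gamma>0$. For $t>0$ put
$$\phi_k(t)=e^{-st}N_{\gamma e^{-t}}(F_k),\qquad\psi_k(t)=e^{-st}N_{\gamma e^{-t}}(U_k).$$
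Define $z_k,z_k'$ in the same way from the sets $R,R'$ in (4), with $\delta=e^{-t}$. Let all these functions vanish for $t\le0$. Then
$$\phi_k\le\sum_{j\mid k}\mu_j*\phi_{k/j}+z_k,\qquad\psi_k\le\sum_{j\mid k}\iota_j*\phi_{k/j}+z_k',\tag{8}$$
and $z_k,z_k'=O(e^{-(s-\tau)t})$ by Lemma 6. The support of $\mu_1$ is bounded away from $0$, so iterating the term $j=1$ gives
$$\phi_k\le H*\Big(\sum_{j\mid k,\ j>1}\mu_j*\phi_{k/j}+z_k\Big).\tag{9}$$

For $k\in M$, let $\ell_0(k)$ be the greatest length of a factorisation of $k$ in $M\setminus\{1\}$, with $\ell_0(1)=0$. A nonzero summand in (9) has $j,k/j\in M$, so $\ell_0(k/j)<\ell_0(k)$. Induction and (7) give $\phi_k(t)=O((1+t)^{\ell_0(k)})$.

A nonzero summand in the second inequality of (8) has $j\in\Sigma$ and $k/j\in M$, so $\ell_0(k/j)\le\ell(k)$. Hence $\psi_k(t)=O((1+t)^{\ell(k)})$.

**Lower bound.** Take a factorisation $k=k_0k_1\cdots k_\ell$ with $\ell=\ell(k)$. By $(\ast)$ there is a cut $g_0$ with $\kappa(g_0)=k_0$. By $(\ast)$ and the maximality of $\ell$, there are $h_i\in\mathcal P$ with $\kappa(h_i)=k_i$. Consider the maps
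$$g=g_0\,v_0h_1v_1\cdots h_\ell v_\ell,$$
where the $v_i$ are products of elements of $\mathcal P_1$ and $e^{-t-t_0}\le r_{v_0}\cdots r_{v_\ell}\le e^{-t}$.

Different choices give different maps, and each satisfies $g(F_1)\subset U_k$. By (7), the sum of $(r_{v_0}\cdots r_{v_\ell})^s$ over these choices is
$$H^{*(\ell+1)}[t,t+t_0]\gtrsim H^{*\ell}[0,t]\gtrsim t^\ell.$$
So there are $\gtrsim e^{st}t^\ell$ such maps, all of ratio $\asymp e^{-t}$. By WSC, a set of diameter $e^{-t}$ meets only $O(1)$ of the sets $g(F_1)$. Hence $N_{e^{-t}}(U_k)\gtrsim e^{st}t^\ell$.

**Measure.** Since $U_k$ contains a copy of $F_1$, its measure is positive. If $\ell=0$, the upper bound shows that it is finite.

If $\ell\ge1$, consider the sets $g_0vh_1\cdots h_\ell(F_1)$, where $v$ ranges over products of elements of $\mathcal P_1$. They are disjoint subsets of $U_k$, because the successive cuts determine $v$. By (6), $\sum_vr_v^s=\infty$. So $\mathcal H^s(U_k)=\infty$. ∎

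## 5. Applications

### 5.1 A geometric criterion

The identity in the next lemma is the *total self-similarity* of [6].

**Lemma 7.** *Let $K\neq\emptyset$ be compact with $f_i(K)\subset K$ for all $i$, and suppose (1) holds with $K$ in place of $E$. Then $E\cap g(K)=g(E)$ for all $g\in S$, and $\Phi$ has complete overlaps. If $G=K\setminus\bigcup_if_i(K)$ has interior points, then WSC holds.*

*Proof.* Put $K_\delta=\bigcup_{r_u\le\delta}f_u(K)$. These sets decrease to $E$ as $\delta\to0$. We claim that $K_\delta\cap f_u(K)\subset f_u(K_{\delta/r_u})$ for all $u$. This is trivial for $\delta\ge1$. Let $\delta<1$, and assume it for all parameters at least $\delta/\max r_i$.

Take $x\in K_\delta\cap f_i(K)$. Then $x\in f_j(K_{\delta/r_j})$ for some $j$. If $j\ne i$, then $x\in f_q(K)$ for some $(p,q)\in\mathcal R$ with $p_1=i$, $q_1=j$. The hypothesis, applied to $f_j^{-1}x$, gives
$$x\in f_q(K_{\delta/r_q})=f_p(K_{\delta/r_p})\subset f_i(K_{\delta/r_i}).$$
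This proves the claim for $u=i$. For $u=iu'$, apply the hypothesis again to $f_i^{-1}x$. Letting $\delta\to0$ gives $E\cap g(K)=g(E)$, and (1) follows.

In particular, each $g(G)$ misses $E$. For $x\in K\setminus E$, the words $u$ with $x\in f_u(K)$ form a finite tree, whose leaves are the words with $x\in f_u(G)$. We show by induction on its height that all leaves represent the same map.

For leaves with the same first letter $i$, apply the hypothesis to $f_i^{-1}x$. If two first letters $i\ne j$ occur, choose $(p,q)\in\mathcal R$ with these first letters and $x\in f_p(K)$. Choose a leaf $v$ for $f_p^{-1}x$. Then $pv$ and $qv$ are leaves for $x$ that represent the same map. This completes the induction.

So the sets $g(G)$, $g\in S$, are pairwise disjoint. If $G$ contains a ball, comparison of volumes gives WSC. ∎

### 5.2 Proof of Theorem C

Lemma 7 gives complete overlaps and WSC. We record two facts, for $c\in T$.

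**(a)** For each letter $i$, at most one relation involves a word $ic^\alpha$. Otherwise $\pi(ic^\infty)$ would lie in three pieces. If $i\in T$, only $c=\bar i$ is possible.

**(b)** Every coding of a point of $f_{c^\beta}(K)$ begins with $c^{\beta-1}$. Indeed, other pieces meet $f_c(K)$ only within $f_{c\bar c}(K)$, which misses $f_{cc}(K)$. In particular, $c^\infty\in\mathbf U$.

**Condition (Dom).** By (a), the relations match the letters $i$ having a relation word $ic_0^\alpha$ bijectively with the letters $j$ having a relation word $j\bar c_0^\beta$. The first set omits $c_0$ and $o$. So the second omits some $o'\ne\bar c_0$.

Let $u,v$ be reduced words. Then $uoc_0v$ is reduced if $v_1\ne\bar c_0$, and $uoc_0o'v$ is reduced if $v_1=\bar c_0$. So the graph of $X$ is strongly connected. The shift $X$ contains the two fixed points $c_0^\infty,\bar c_0^\infty\in\mathbf U$. Hence $s>0$ and (Dom) holds.

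**The set $Z$.** Let $a\in X$ with $\pi(a)\in O$. Then $\pi(a)\in f_{a_1c^{\theta}}(K)$ for some relation word $a_1c^{\theta}$. By (b), $a=a_1c^{\theta-1}b$ with $\pi(b)\in f_c(K)$. Since $a$ is reduced, $j=b_1\ne c$. Thus $\pi(b)\in f_c(K)\cap f_j(K)$, and there is a relation
$$(c\bar c^\alpha,\ jc^\beta),\qquad c\in T,\ j\notin T.\tag{10}$$
By (a), $c$ determines this relation. Repeating the argument with $b$ in place of $a$ gives $b=(jc^{\beta-1})^\infty$. So $Z$ is countable, and it is empty unless some relation (10) exists.

**Case 1: a relation (10) exists.** Choose a word $z$ beginning with $w$ such that $zc$ is reduced, and choose $\xi\in\mathbf U$ beginning with $o$. For $k\ge2$ consider the $k$ distinct sequences
$$z\,(jc^{\beta-1})^h\,c\,\bar c^{\,\alpha(k-1-h)}\,\xi,\qquad0\le h<k.$$
The $h$-th contains one copy of $c\bar c^\alpha$ if $h<k-1$, one copy of $jc^\beta$ if $h>0$, and no other relation word. The corresponding substitutions change $h$ by $\pm1$. So these sequences form one class. By Lemma 2 and (5), $k\in M$. Thus $M=\Sigma=\mathbb N$.

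The point $x=\pi(c\bar c^\infty)$ is fixed by $f_{jc^{\beta-1}}$. By (C1) and (b), a coding of $x$ either equals $c\bar c^\infty$, or is $jc^{\beta-1}$ followed by a coding of $x$. So its codings are $(jc^{\beta-1})^hc\bar c^\infty$, $h\ge0$, together with $(jc^{\beta-1})^\infty$. Hence $x\in U_{\aleph_0}$.

By (b), the distinct points $f_{c^n}(x)$ also lie in $U_{\aleph_0}$. This set is countable by Lemma 1. Finally $(jc^{\beta-1})^\infty\in X\setminus\mathbf U$, so $U_1$ is not closed.

**Case 2: no relation (10) exists.** Then $Z=\emptyset$, so $U_1$ is closed and $U_{\aleph_0}=\emptyset$. Every relation word is a letter outside $T$ followed by letters of $T$.

Split a sequence before each letter outside $T$. By (a), each segment contains at most one relation word, as a prefix. A substitution exchanges it with its unique partner and leaves the other segments unchanged. So the size of a finite class is a power of $2$.

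If $p$ is a relation word and $\xi\in\mathbf U$ begins with $o$, then $\pi(wp\xi)\in F_2$. So $M=\Sigma=\{1,2,4,\dots\}$.

In both cases $\ell(k)=\Omega(k)$, and Theorem B completes the proof. ∎

### 5.3 Proof of Corollary E

Use barycentric coordinates $x_0,\dots,x_d$ on the simplex $K$, with vertices $e_i$. Then $f_i(K)=\{x\in K:x_i\ge1-\omega\}$, and for $i\neq j$,
$$f_{ij^m}(x)=(2\omega-1)x+(1-\omega)(e_i+e_j)=f_{ji^m}(x).$$
This map sends $K$ onto $f_i(K)\cap f_j(K)$. By Lemma 7, $\Phi$ has complete overlaps, with relations $(ij^m,ji^m)$.

The number $1/\omega$ is Pisot. By Garsia's lemma [18], the nonzero values at $1/\omega$ of polynomials with coefficients in $\{0,\pm1\}$ are bounded away from $0$. So distinct maps of ratio $\omega^n$ differ by a translation of length $\gtrsim\omega^n$. This gives WSC.

A sequence is reduced exactly when all its runs, except possibly the first, are shorter than $m$. The components are the individual constant sequences and the set $C$ of sequences with all runs shorter than $m$. Counting runs shows that $s(C)=s$, which is positive because $d(m-1)>1$. Every reduced word can be continued to end in $C$.

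Let $\xi=(01)^\infty$ if $m\ge3$, and $\xi=(201)^\infty$ if $m=2$. Let $\rho\in\{2,3\}$ be its period. The second largest coordinate of each $\pi(\sigma^n\xi)$ is $(1-\omega)\omega/(1-\omega^\rho)$. This is less than $1-\omega$, because $\omega+\omega^\rho<1$. So $\xi\in C\cap\mathbf U$, and (Dom) holds.

Take a reduced word $z$ beginning with $w$, and ending in $10$ if $m\ge3$ or in $2$ if $m=2$. For $k\geq2$, inspection of the runs shows that
$$z\,(10^{m-1})^h\,0\,1^{m(k-1-h)}\,\xi,\qquad0\le h<k,$$
form one class. So $M=\mathbb N$, and Theorem B applies. ∎

## 6. Proof of Theorem D

**Step 1: equality in (8) and (9).** Choose $j$ with $f_j(I)\cap f_{j+1}(I)=\emptyset$. Let $G_0$ be the open gap between these intervals, and let $J$ be the part of $I$ to its right. Since $X$ is irreducible, we may take the blocking word $w$ to end in $j$. Put $B=\{j+1,\dots,m\}$ and $w^+=wm$. No relation word contains $j$ followed by a letter of $B$, so $w^+$ is reduced.

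We claim that $F=U_{\rm fin}\cap f_w(J)$. One inclusion is clear. If $x\in U_{\rm fin}\cap f_w(J)$, Lemma 7 gives $x=f_w(y)$ with $y\in E\cap J$. Every coding $\xi$ of $y$ begins with a letter of $B$, so every relation word in $w\xi$ lies in $\xi$. By Lemma 2, the sequences $w\xi$ are all the codings of $x$. Hence $x\in F$.

The interval $f_j(J)$ has $f_j(G_0)$ adjacent on its left and $G_0$ adjacent on its right. By Lemma 7, all images of $G_0$ under $S$ miss $E$. With $\gamma=r_w|G_0|$, the interval $gf_w(J)$ is therefore at distance at least $\gamma r_g$ from $E\setminus gf_w(J)$.

By the claim, $U_{\rm fin}\cap gf_w(J)=g(F)$ for every cut $g$. So each piece $g(F_{k/\kappa(g)})$ in (4) is at distance greater than $\gamma\delta$ from the rest of its decomposition. Covering numbers at scale $\gamma\delta$ add, and (8) and (9) are equalities.

**Step 2: the case $k=1$.** Let $\Gamma$ be the closed subgroup of $\mathbb R$ generated by the support of $\mu_1$. For each letter $i$, irreducibility gives words $u,u'$ such that $w^+ui^nu'w^+$ is reduced for all $n\ge L$. This word extends to a unique coding, so $f_{w^+ui^nu'}$ is a product of elements of $\mathcal P_1$. Comparing $n$ and $n+1$ gives $\log r_i\in\Gamma$. Thus $H$ and all the measures $\mu_j,\iota_j$ are supported on $\Gamma$.

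We have $\phi_1=H*z_1$. The function $z_1=\phi_1-\mu_1*\phi_1$ is bounded, decays exponentially and has countably many discontinuities. So it is directly Riemann integrable.

If $\Gamma=\mathbb R$, the key renewal theorem [17, Ch. XI] shows that $\phi_1(t)$ tends to a constant $P$. If $\Gamma=h\mathbb Z$, then $H\{nh\}\to h/\eta$, and we put
$$P(t)=\frac h\eta\sum_{n\in\mathbb Z}z_1(t+nh).$$
In both cases $\phi_1(t)=P(t)+o(1)$, where $P$ is bounded and $\Gamma$-invariant. Also $\inf P>0$, because $\mathcal H^s(F_1)>0$ gives $\liminf\phi_1>0$.

**Step 3: induction.** Say that a locally bounded function $\phi$, vanishing for $t\le0$, has *type* $(n,\theta)$ if $\phi(t)=t^n(\theta P(t)+o(1))$. For such a function, the $\Gamma$-invariance of $P$ gives two rules.

- If $\mu$ is a finite measure on $\Gamma\cap[0,\infty)$ of mass $|\mu|$, then $\mu*\phi$ has type $(n,\theta|\mu|)$, by dominated convergence.
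- $H*\phi$ has type $\big(n+1,\frac{\theta}{(n+1)\eta}\big)$, since (7) gives $\int_{[0,t]}(t-x)^n\,dH(x)\sim\frac{t^{n+1}}{(n+1)\eta}$.

For a prime $p\in\Sigma=M$, put $\lambda_p=|\mu_p|/\eta$. It is positive by $(\ast)$. Apply the two rules inductively to the equality (9), in which $z_k$ and the terms with composite $j$ are of lower order. It follows that $\phi_k$ has type $(\Omega(k),c_k)$, where
$$c_1=1,\qquad c_k=\frac1{\Omega(k)}\sum_{p\mid k}\lambda_pc_{k/p}.$$
The solution is $c_k=\prod_p\lambda_p^{\alpha_p}/\alpha_p!$, since then $\lambda_pc_{k/p}=\alpha_pc_k$.

In the second equality of (8), only $j=1$ contributes to the leading order. So $\psi_k$ has type $(\Omega(k),|\iota_1|c_k)$. Here $|\iota_1|\ge1$, because the identity belongs to $\mathcal I$. Therefore $\psi_k(t)/\psi_1(t)\sim c_kt^{\Omega(k)}$, which is the theorem. ∎

## 7. Sharpness

Start with the strongly separated maps $g_i(x)=(x+2i)/10$, for $i\in A_0\subset\{0,\dots,4\}$. Add the compositions $g_v$, for $v$ in a finite set $\mathcal F$ of words. Any two first-level pieces are then nested cylinders or disjoint, so the new system has complete overlaps. It satisfies WSC because $S$ is unchanged.

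Here $X=\mathbf U$ consists of the sequences over $A_0$ that avoid $\mathcal F$. The number $n(x)$ counts the families of pairwise disjoint occurrences of words of $\mathcal F$ in the original coding of $x$.

**(i) Without (Dom), the dimensions can differ.** Take $A_0=\{0,\dots,4\}$ and $\mathcal F=\{ij,\ ji,\ jil:\ i\le2<j,\ l\in A_0\}$. Then $\mathbf U=\{0,1,2\}^{\mathbb N}\cup\{3,4\}^{\mathbb N}$. The points of $U_2$ are those coded by a nonempty word over $\{0,1,2\}$ followed by a sequence over $\{3,4\}$. So
$$\dim_HU_2=\log_{10}2<\log_{10}3=\dim_HU_1.$$

**(ii) Finite measure occurs for $k=2$.** Take $A_0=\{0,1,2\}$ and $\mathcal F=\{01,001,101,201\}$. Then (Dom) holds. A non-initial occurrence of $01$ gives at least three codings, so $U_2=g_{01}(U_1)$. Hence $0<\mathcal H^s(U_2)<\infty$.

**(iii) Other sets $\Sigma$ occur.** Take $A_0=\{0,1\}$ and $\mathcal F=\{00\}$. Then (Dom) holds. Each finite run of zeros contributes a Fibonacci factor to $n(x)$, so $\Sigma$ is the set of products of Fibonacci numbers. It contains $3$ but not $7$.

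**(iv) $U_{\aleph_0}=\emptyset$ does not force $U_1$ to be closed.** Take instead
$$f_1(x)=\tfrac x4,\qquad f_2(x)=\tfrac x4+\tfrac3{16},\qquad f_3(x)=\tfrac x4+\tfrac34,\qquad f_4=f_{33}.$$
Lemma 7 applies with $K=[0,1]$ and the relations $(13,21)$ and $(4,33)$. The shift $X$ is irreducible. As in §5.2, the only $a\in X$ with $\pi(a)\in O$ is $2^\infty$. So (Dom) holds and $U_1$ is not closed. But $\pi(2^\infty)=\pi(13^\infty)$ has continuum many codings, so Lemma 1 gives $U_{\aleph_0}=\emptyset$.
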